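\documentclass[paper=a4,fontsize=10pt]{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{\mathsf{T}}
\newcommand{\rf}{\mathsf{f}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\Large\bfseries Efficient Uniform Signal Recovery\\[2pt] From Unknown Non-Linearities of Any Shape}
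\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract.}
Recovery of a structured signal $x\in\R^p$ from observations $f(\ip{a_i}{x})$ with independent Gaussian vectors $a_i$ is well understood when the link $f$ is correlated with a linear function. For many other links, there is strong evidence that no efficient method comes close to the information-theoretic sample size. We show that this barrier disappears when the measurement vectors may be locally dependent. We construct an ensemble in which every vector is still standard Gaussian and depends on a dimension-free number of the others, together with a polynomial-time decoder that does not know $f$. For every non-constant link of locally bounded variation and every regularizing norm, all signals are recovered to accuracy $t$ from $O(t^{-1}\log(1/t)\,w^2)$ observations with adversarial noise, where $w$ is the mean width that governs the linear problem. For sparse signals, the error decays like $s/m$ up to logarithms, which is optimal for this class of links. Random links are handled with $O(t^{-2}w^2)$ observations. We also prove that the ensemble has to be changed. For even links and independent Gaussian vectors, an algorithm that accesses the constraint set through polynomially many projections may need $p/\log^2p$ observations, although $w^2$ is polylogarithmic in $p$.\par}

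\section{Introduction}

We study the following question about non-linear measurement devices.

\begin{problem}\label{prob}
Let $\X\subset\Sp^{p-1}$ be a signal set and let $f\colon\R\to\R$ be an unknown \emph{link}. A signal $x\in\X$ is observed as
\begin{equation}\label{eq:model}
y_i=f(\ip{a_i}{x})+\nu_i,\qquad i=1,\dots,m,
\end{equation}
with adversarial noise $\nu_i$. For which links can one fix the vectors $a_1,\dots,a_m\in\R^p$, about as few as in linear compressed sensing, so that an efficient algorithm recovers \emph{every} $x\in\X$?
\end{problem}

This is the single-index case of the question posed by Genzel and Stollenwerk \cite{GS23}. The sign of $x$ is not identifiable because $f$ is unknown, so recovery is always meant up to sign. We prove that it suffices for $f$ to be non-constant and of locally bounded variation.

\subsection{Prior Art}

Three lines of research bear on Problem~\ref{prob}. The first one uses independent Gaussian vectors and assumes that $\mu=\E[f(g)g]\neq0$ for a standard Gaussian $g$. Plan and Vershynin \cite{PV16} showed that the generalized Lasso then recovers a fixed signal, for any convex constraint and without knowledge of $f$. The theory of \cite{GS23} makes this uniform, with error $O(m^{-1/2})$ for Lipschitz links and $O(m^{-1/4})$ for general discontinuous ones. Abdalla, Balan, and Chen \cite{ABC26} recently obtained the uniform error $\tilde O(\sqrt{s/m})$ for $s$-sparse signals and piecewise Lipschitz links with $\mu>0$. For known quantizers, efficient methods reach $\tilde O(s/m)$ \cite{MM24,CY24}. The condition on $\mu$ excludes all even links, and it makes the guarantees useless for rapidly oscillating ones. Both limitations are pointed out in \cite[Sec.~2.3 and 4.4]{GS23}.

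The second line indicates that these limitations are computational in nature. Every link has a \emph{generative exponent} $k^*$, which is at least $2$ for even links and can be arbitrarily large. With independent Gaussian vectors, statistical query and low-degree methods need about $p^{k^*/2}$ samples \cite{DPLB24}, and the corresponding statistical query bound is $s^{k^*}$ for very sparse signals \cite{CWLYW25}. For highly oscillatory links and slight noise, no polynomial number of samples suffices unless worst-case lattice problems are easy for quantum computers \cite{SZB21}.

The third line designs the measurements, and it is closest to our approach. For phase retrieval, Alexeev, Bandeira, Fickus, and Mixon \cite{ABFM14} measure combinations of vectors along the edges of an expander and synchronize the results. Composing a linear sketch with a link-specific outer matrix works for the sign \cite{GNJN13}, the modulus \cite{BR15,IVW17}, and sinusoids \cite{SH17}. All of these schemes rely on a known link. Unknown smooth links can be treated by finite differences \cite{CDDKP12,FSV12}, either for a fixed function or under side conditions such as positivity. Queries \cite{DKKTZ24}, random shifts \cite{CMM25}, and spatial coupling \cite{PHV24} are also known to remove computational barriers in non-uniform or Bayesian settings. We are not aware of an earlier uniform and efficient method that handles general unknown links at the sample size of the linear problem.

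\subsection{Contributions and Overview}

The following is the special case of our main result for sparse signals.

\begin{theorem}\label{thm:intro}
Let $f$ have bounded variation on compact intervals and not be constant almost everywhere. There is a constant $C_f$ with the following property. For all $s\le p$ and $t\in(0,\frac12]$, there are a polynomial-time decoder and random vectors $a_1,\dots,a_m$ with
\[
m\le C_f\cdot t^{-1}\log(1/t)\cdot s\log(ep/s),
\]
each of them standard Gaussian and independent of all but $C_ft^{-1}\log(1/t)$ of the others, such that the following holds with probability at least $1-\exp(-s\log(ep/s))$. For every $s$-sparse $x\in\Sp^{p-1}$ and every $y$ of the form \eqref{eq:model} with $\frac1m\|\nu\|_1\le t/C_f$, the output $\hat x$ satisfies $\min_\pm\|\hat x\pm x\|_2\le t$.
\end{theorem}

The general version is Theorem~\ref{thm:main}. Its main features and its companions are as follows.
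\begin{enumerate}[label=(\arabic*)]
\item \emph{No condition on the shape of the link.} Neither $\mu$ nor the generative exponent plays a role. One draw of the ensemble serves all links that satisfy an explicit bound, and the decoder is the same for all of them.
\item \emph{General signal sets.} Any norm can serve as the regularizer. The first two stages of the decoder do not use it: they turn $y$ into linear Gaussian measurements with a few outliers.
\item \emph{Optimal rates.} The oversampling factor is $t^{-1}\log(1/t)$, compared with $t^{-2}$ or worse in the guarantees for unknown links above. For random links, which include statistical noise and dithering, it is $t^{-2}$ (Theorem~\ref{thm:random}).
\item \emph{Necessity of dependence.} Theorem~\ref{thm:lower} is an unconditional lower bound for black-box algorithms. It shows that no result of this generality holds for independent Gaussian vectors, or for any ensemble with nearly orthogonal rows.
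\end{enumerate}

\subsection{Technical Challenges}

Since the link is arbitrary, no particular moment of the observations need be informative. We use a symmetry instead. On the unit sphere of a three-dimensional space of measurement vectors, the observation is invariant under all rotations about one axis, and this axis is the projection of the signal. The symmetry determines the axis in a stable way (Lemma~\ref{lem:rigid}). Two dimensions would not suffice, because an even link has two orthogonal axes of symmetry on a circle.

The second difficulty is uniformity. An $s$-sparse signal can be made orthogonal to any $s-1$ prescribed vectors. A scheme that differentiates $f$ at a few base points can therefore be defeated, and running a full sketch at each of $s$ base points costs $s^2$ measurements. We use many small blocks that overlap along an expander, as in expander codes \cite{SS96} and in \cite{ABFM14}.

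Finally, a fixed fraction of the blocks may be useless or wrong, however small $t$ is. These blocks must not create an error floor. For this reason, both magnitudes and signal are fitted by $\ell^1$-programs, in the spirit of \cite{CT05}.

\subsection{Overview and Notation}

Section~\ref{sec:main} states the guarantees, Section~\ref{sec:dep} the lower bound, and Section~\ref{sec:appl} gives examples. After the conclusion in Section~\ref{sec:concl}, the proofs follow in Sections~\ref{sec:proof} and~\ref{sec:rest}.

The letter $g$ denotes a standard Gaussian variable or vector, and $\B^p$ is the Euclidean unit ball. For $H\subset\R^p$, the mean width is $w(H)=\E\sup_{h\in H}\ip{g}{h}$, and its local version is $w_t(H)=w(t^{-1}H\cap\B^p)$. We write $\TV(f;I)$ for the pointwise total variation of $f$ on an interval $I$. Scalar functions act entrywise on vectors. The constants $c,C>0$ may change between occurrences. Linear programs, eigenvector computations, and convex programs over the unit ball of the regularizer count as efficient operations.

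\section{Main Result}\label{sec:main}

\subsection{Model Setup}

Fix $R\ge1$. The interval $[-R,R]$ is where we expect the link to vary, and $R=1$ covers the usual examples. The value of $R$ determines an integer $Q$ and a radius $\bar R\le CR$, both specified at the start of Section~\ref{sec:proof}.

\begin{assumption}\label{ass}
\begin{enumerate}[label=(\alph*)]
\item \emph{Signals.} Let $\X\subset\Sp^{p-1}$, and let $\|\cdot\|_K$ be a norm with unit ball $K$. We know bounds $0<\ell_-\le\|x\|_K\le\ell_+$ for $x\in\X$. The \emph{descent set} is
\[
\D=\{v\in\R^p:\ \|x+v\|_K\le\|x\|_K\text{ for some }x\in\X\}.
\]
\item \emph{Graph.} Let $([N],E)$ be a $16$-regular simple graph whose second largest adjacency eigenvalue is at most $8$. Each edge carries an arbitrary orientation.
\item \emph{Measurements.} Draw standard Gaussian vectors $b_j\in\R^p$ for $j\in[N]$. A \emph{block} is a pair consisting of an edge $(j,k)\in E$ and an index in $[Q]$. For each block, draw a further standard Gaussian vector $b'$ and $M\ge3$ uniform points $u_1,\dots,u_M\in\Sp^2$. All draws are independent. The measurement vectors of the block are
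\[
a_i=u_{i,1}\,b_j+u_{i,2}\,b_k+u_{i,3}\,b',\qquad i\in[M].
\]
The matrix $A$ collects these $m=8NQM$ vectors as rows, and $B\in\R^{N\times p}$ has the rows $b_j$.
\end{enumerate}
\end{assumption}

For large $N$, a random $16$-regular graph satisfies (b) with high probability, since $2\sqrt{15}<8$ \cite{Fri08}. Each row of $A$ is standard Gaussian. It is independent of the rows on all edges disjoint from its own, which leaves at most $31QM$ exceptions. If $\X\subset K$, then $\D\subset K-\X$, the set whose local mean width appears in \cite{GS23}.

\begin{definition}
For a link $f$ and $t\in(0,1]$, we set
\[
V(f)=\TV(f;[-\bar R,\bar R]),\qquad
\omega_f(t)=\frac1t\int_0^t\!\int_{-R}^R|f(\xi+h)-f(\xi-h)|\,d\xi\,dh .
\]
\end{definition}

The modulus $\omega_f(t)$ measures how visible a perturbation of size $t$ is in the output.

\begin{fact}\label{fact}
Let $V(f)<\infty$. Then $\omega_f(t)\le tV(f)$. If $f$ is not constant almost everywhere on $[-R,R]$, then $\omega_f(t)\ge c_ft$ for some $c_f>0$ and all $t\in(0,1]$.
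\end{fact}

\subsection{Recovery Procedure}\label{sec:alg}

The decoder receives the accuracy $t$. It uses $\delta_M=C_0\log(M)/M$, where $C_0$ is the universal constant of Lemma~\ref{lem:vc}, and a constant $C_1$ that depends only on $R$.

\begin{enumerate}[label=\textbf{Stage \arabic*.},leftmargin=*]
\item \emph{Local fits.} In each block, find an axis $\hat\theta\in\Sp^2$ and a step function $\hat h$ that minimize
\begin{equation}\label{eq:fit}
\frac1M\sum_{i=1}^M|y_i-h(\ip{u_i}{\theta})|+\delta_M\TV(h;[-1,1]).
\end{equation}
Pick $\theta'\in\Sp^2$ at angle $t$ from $\hat\theta$, and give the block the score
\[
S=\frac1M\sum_{i=1}^M\big|\hat h(\ip{u_i}{\hat\theta})-\hat h(\ip{u_i}{\theta'})\big|.
\]
On each edge $(j,k)$, select a block of largest score and put $r_{jk}=\hat\theta_1/\hat\theta_2$. If $\hat\theta_1\hat\theta_2=0$, put $r_{jk}=1$.
\item \emph{Synchronization.} Let $\hat\sigma$ be the sign vector of a leading eigenvector of the symmetric matrix that has the entries $\sign(r_{jk})$ on the edges and zeros elsewhere. Let $\hat\phi\in\R^N$ minimize $\sum_{(j,k)\in E}\big|\phi_j-\phi_k-\log|r_{jk}|\big|$. Put $\hat z_j=\hat\sigma_j\exp(\hat\phi_j)$, and rescale $\hat z$ so that the median of the $|\hat z_j|$ is $1$.
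\item \emph{Linear recovery.} For each integer power $\varrho$ of $1-t$ in $[\ell_-/C_1,\,C_1\ell_+]$, let $x_\varrho$ minimize $\|\hat z-Bx'\|_1$ subject to $\|x'\|_K\le\varrho$. Take the smallest $\varrho$ for which at least half of the entries of $\hat z-Bx_\varrho$ have modulus at most $C_1t$. Return $\hat x=x_\varrho/\|x_\varrho\|_2$.
\end{enumerate}

For fixed $\theta$, minimizing \eqref{eq:fit} is a linear program that depends only on the weak ordering of the numbers $\ip{u_i}{\theta}$. The great circles $(u_i-u_l)^\perp$ cut $\Sp^2$ into $O(M^4)$ faces, and the ordering is constant on each. Hence Stage~1 is solved exactly in polynomial time. Stage~3 consists of $O(t^{-1}\log(2\ell_+/\ell_-))$ convex programs.

\subsection{Uniform Recovery Guarantee}

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on $R$, such that the following is true. Let Assumption~\ref{ass} hold, let $t\in(0,c]$, and suppose that
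\begin{equation}\label{eq:N}
N\ge C\cdot\big(w_t^2(\D)+w^2(\X)+1\big).
\end{equation}
Then the following holds with probability at least $1-\exp(-cN)$, simultaneously for all $x\in\X$, all links $f$ with $\omega_f(t)>0$, and all $y\in\R^m$ that satisfy
\begin{equation}\label{eq:M}
\frac{M}{\log M}\ge C\cdot\frac{V(f)}{\omega_f(t)}\qquad\text{and}\qquad\frac1m\|y-f(Ax)\|_1\le c\cdot\omega_f(t).
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item There is $\lambda\in\R$ with $c\le|\lambda|\le C$ such that $|\hat z_j-\lambda\ip{b_j}{x}|\le Ct$ for all but $10^{-4}N$ indices $j$.
\item The output satisfies $\min_\pm\|\hat x\pm x\|_2\le Ct$.
\end{enumerate}
\end{theorem}

The sample size $m=8NQM$ is thus a product of two factors. The factor $N$ depends only on the signal set and is of the size needed for linear observations. The factor $M$ depends only on the link. By Fact~\ref{fact}, $M\asymp t^{-1}\log(1/t)$ suffices for any fixed link that varies on $[-R,R]$. The noise condition in \eqref{eq:M} allows real-valued perturbations of mean square $O(t^2)$, as well as bounded errors in an $O(t)$ fraction of the observations.

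Next, let the link be random. We run the same decoder after replacing the observations in each block by
\begin{equation}\label{eq:smooth}
\tilde y_l=\frac1M\sum_{i=1}^My_i\exp(\ip{u_i}{u_l}),\qquad l\in[M].
\end{equation}

\begin{theorem}\label{thm:random}
Let $\rf$ be a random right-continuous link with $\E(|\rf(0)|+V(\rf))^2<\infty$ whose mean $\bar f=\E\rf$ is not constant almost everywhere on $[-R,R]$. Let $\rf_1,\dots,\rf_m$ be independent copies of $\rf$, independent of the ensemble. There is a constant $C_\rf$ such that the following is true, with $c$ and $C$ depending only on $R$. Let Assumption~\ref{ass} and \eqref{eq:N} hold, let $t\in(0,c]$, and let $M\ge C_\rf\,t^{-2}$. Then, with probability at least $1-\exp(-cN)$, conclusions (a) and (b) of Theorem~\ref{thm:main} hold for all $x\in\X$ and all $y$ with
\[
\frac1m\sum_{i=1}^m|y_i-\rf_i(\ip{a_i}{x})|\le t/C_\rf .
\]
\end{theorem}

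\begin{remark}[Optimality]
\begin{enumerate}[label=(\arabic*)]
\item \emph{Sample size.} For $f=\sign$ and any matrix, the worst-case error over $s$-sparse signals is at least of order $s/(m+s^{3/2})$ \cite[Thm.~1]{JLBB13}. So Theorem~\ref{thm:intro} is optimal up to logarithms, even among inefficient decoders that know the link. The factor $t^{-2}$ in Theorem~\ref{thm:random} is needed already for a linear link with Gaussian noise \cite{CD13}.
\item \emph{Noise.} If $x$ and $x'$ are at angle $t$ and $a$ is standard Gaussian, then any given threshold separates $\ip ax$ from $\ip a{x'}$ with probability at most $t/\pi$. Hence $\frac1m\E\|f(Ax)-f(Ax')\|_1\le t\TV(f;\R)/\pi$ for every ensemble with standard Gaussian rows, and the tolerated noise level has the right order.
\item \emph{Regularity.} Measurability of $f$ would not be enough. Let $U\subset\R$ be open and dense with measure less than $1$, and let $f$ be the indicator of $\R\setminus U$. For any finitely many non-zero vectors $a_i$, an open and dense set of $x\in\Sp^{p-1}$ produces $y=0$ when $p\ge2$.
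\end{enumerate}
\end{remark}

\section{(In-)Dependence and Computational Complexity}\label{sec:dep}

The generalized Lasso and the decoder of Section~\ref{sec:alg} are both black-box methods: they can be implemented through Euclidean projections onto $K$. We now show that no such method can treat even links with the usual ensembles. If $f$ is even, then $f(Ax)$ is a function of $|Ax|$. We may therefore give $|Ax|$ to the algorithm and normalize the rows of $A$.

\begin{theorem}\label{thm:lower}
There are universal constants $c,C>0$ such that the following is true. Let $m\le p/2$, and let $A\in\R^{m\times p}$ have unit rows with $\|AA^\T-I\|_{2\to2}\le c/\log p$. For $1\le d\le p/4$ and $x\in\Sp^{p-1}$, put
\[
\X=\{x,-x\},\qquad K=\operatorname{conv}\big(\X\cup\sqrt{d/p}\;\B^p\big).
\]
Then $w_t^2(\D)+w^2(\X)\le Cd$ for all $t>0$. Let $x$ be uniformly distributed. Consider any randomized algorithm that receives $A$ and $|Ax|$, evaluates the projection onto $K$ at $n$ adaptively chosen points, and returns $\hat x\in\Sp^{p-1}$. Then
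\[
\Prob\big(|\ip{\hat x}{x}|>\sqrt{d/p}\,\big)\le C/p+C(n+1)\exp(-cd/\log p).
\]
\end{theorem}

After normalization, $m\le cp/\log^2p$ independent Gaussian rows satisfy the hypothesis with high probability. So do any $m\le p/2$ rows of an orthogonal matrix. Take $d=\log^3p$ and a non-constant even link of bounded variation. With the ensemble of Assumption~\ref{ass}, any fixed accuracy is reached in polynomial time from $O(\log^3p)$ observations. With $cp/\log^2p$ independent Gaussian observations, even a non-trivial correlation with $x$ requires $p^{c\log p}$ projections. In both cases, each single observation has the same distribution.

\section{Applications and Examples}\label{sec:appl}

We take $R=1$ and write $w^2$ for the bracket in \eqref{eq:N}. Standard estimates give $w^2\lesssim s\log(ep/s)$ for $s$-sparse vectors and the $\ell^1$-norm, and $w^2\lesssim r(p_1+p_2)$ for $p_1\times p_2$ matrices of rank $r$ and the nuclear norm \cite[Ch.~10]{Ver18}.

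\paragraph{Quantized and phaseless observations.}
For each of the links $\sign(\xi)$, $|\xi|$, and $\sign(|\xi|-\frac12)$, we have $V(f)\asymp1$ and $\omega_f(t)\asymp t$. So $m\asymp t^{-1}\log(1/t)\,w^2$ observations suffice, with one ensemble and one decoder for all three. For the two binary links, an adversary may flip $ctm$ bits.

\paragraph{Modulo observations.}
Let $f$ reduce its argument modulo $2\Lambda$ to the interval $[-\Lambda,\Lambda)$, where $\Lambda\le1$. The mean of $|f(\xi+h)-f(\xi-h)|$ over a period is comparable to the distance from $h$ to $\Lambda\mathbb Z$. Hence $\omega_f(t)\asymp\min\{t,\Lambda\}$, while $V(f)\asymp1$. It suffices to take
\[
m\asymp\frac{\log(1/\min\{t,\Lambda\})}{\min\{t,\Lambda\}}\cdot w^2 .
\]
The corresponding result in \cite[Sec.~4.4]{GS23} has oversampling factor $t^{-4}$ and assumes that $\Lambda$ is large, so that few observations are folded.

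\paragraph{Oscillatory links.}
For $f(\xi)=\cos(\gamma\xi)$ with $\gamma\ge1$, we have $V(f)\asymp\gamma$ and $\omega_f(t)\asymp\min\{1,\gamma t\}$. Let $\X=\Sp^{p-1}$ and $\gamma\asymp\sqrt p$. Any fixed accuracy is reached from $O(p^{3/2}\log p)$ observations, under adversarial noise of constant size. With independent Gaussian vectors, this is the regime of the lattice-based hardness result of \cite{SZB21}.

\paragraph{Continuous links.}
A continuous link that is not constant on $[-R,R]$ is covered even if its variation is infinite. We approximate it uniformly on $[-\bar R,\bar R]$ by a piecewise linear function and count the difference as noise. The factor $M$ then depends on $f$ and $t$, but not on the dimension or the signal set.

\paragraph{Statistical noise and dithering.}
Theorem~\ref{thm:random} applies to $\rf=f+\tau$ for any noise $\tau$ of finite variance, and to $\rf(\xi)=f(\xi+\tau)$ for a bounded dither $\tau$, provided that $f$ is right-continuous and of locally bounded variation and that the mean link varies on $[-R,R]$.

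\section{Conclusion}\label{sec:concl}

\begin{enumerate}[label=(\arabic*)]
\item \emph{Links.} Once the ensemble can be chosen, the shape of the link is no obstacle to efficient uniform recovery. The link enters the sample size only through a dimension-free factor.
\item \emph{Independent measurements.} Our guarantees do not apply when independent vectors are imposed. Theorem~\ref{thm:lower} rules out a general black-box theory in that setting. It does not decide the complexity for a specific constraint, and the $s^2$ barrier in sparse phase retrieval remains a conjecture.
\item \emph{Limitations.} The constants are large and $Q$ grows exponentially in $R^2$. We do not know whether the factor $\log(1/t)$ can be removed. Output functions that depend on several linear forms are not covered.
\end{enumerate}

\section{Proof of the Main Result (Theorem~\ref{thm:main})}\label{sec:proof}

Put $\eps=10^{-8}$ and $Q=\lceil\log(2/\eps)/\Prob(|g|\ge3R+1)\rceil$. Let $R_1$ be the smallest number with $R_1\ge3R+2$ and $Q\,\Prob(|g|>R_1-1)\le\eps/10$, and let $\bar R=2R_1$. By Fact~\ref{fact}, the first condition in \eqref{eq:M} can only hold if $M$ is large, so we may assume that $Q/M\le\eps$.

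A \emph{zonal function} on $\Sp^2$ is a function $F=\varphi(\ip\cdot\theta)$, given together with its axis $\theta\in\Sp^2$ and its profile $\varphi$. We put $\TV(F)=\TV(\varphi;[-1,1])$. We write $\|\cdot\|$ for the $L^1$-norm of the uniform probability measure on $\Sp^2$, and $\|F\|_M=\frac1M\sum_i|F(u_i)|$ for its empirical version in a block. Finally, let
\[
d_F(\beta)=\|\varphi(\ip\cdot\theta)-\varphi(\ip\cdot{\theta'})\|,
\]
where $\theta'$ is any unit vector at angle $\beta$ from $\theta$. By rotation invariance, this depends only on $\varphi$ and $\beta$.

\paragraph{Step 1: Sampling zonal functions.}

\begin{lemma}\label{lem:vc}
There is a universal constant $C_0$ such that, with probability at least $1-1/M$, all zonal functions $F,H$ of finite variation satisfy
\begin{align*}
\|F-H\|&\le2\|F-H\|_M+\delta_M(\TV(F)+\TV(H)),\\
\|F-H\|_M&\le2\|F-H\|+\delta_M(\TV(F)+\TV(H)).
\end{align*}
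\end{lemma}

\begin{proof}
We use the relative deviation bounds of Vapnik and Chervonenkis \cite[Thm.~5.1]{BBL05}. Let a class of sets have growth function $\Pi$, and put $L=(\log\Pi(2M)+\log(4/\eta))/M$. Then the true and the empirical measure satisfy each of the inequalities $P-P_M\le2\sqrt{PL}$ and $P_M-P\le2\sqrt{P_ML}$ on the whole class with probability at least $1-\eta$. They imply $P\le2P_M+4L$ and $P_M\le2P+4L$.

Let $\mathcal S_n$ consist of the symmetric differences of $n$ open or closed caps, and their complements. Half-spaces in $\R^3$ have VC dimension $4$, so $\Pi(2M)\le2(2M+1)^{4n}$. Take $\eta=M^{-n}/4$ and a union bound over $n\ge1$. With probability at least $1-1/M$, we get
\begin{equation}\label{eq:vc}
P\le2P_M+n\delta_M\quad\text{and}\quad P_M\le2P+n\delta_M\qquad\text{on }\mathcal S_n
\end{equation}
for all $n\ge1$. This is trivially true for $n=0$ as well.

A function of bounded variation is a uniform limit of step functions of no larger variation, where steps may be single points. So we may assume that both profiles are step functions. Let $n_F(\lambda)$ be the variation of the profile of the indicator of $\{F>\lambda\}$. Then $\int n_F(\lambda)\,d\lambda=\TV(F)$, and likewise for $H$. The set $\{F>\lambda\}\triangle\{H>\lambda\}$ lies in $\mathcal S_{n_F(\lambda)+n_H(\lambda)}$, and its indicator integrates over $\lambda$ to $|F-H|$. Integrating \eqref{eq:vc} proves the claim.
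\end{proof}

We call a block \emph{admissible} if its points satisfy the conclusion of Lemma~\ref{lem:vc}.

\paragraph{Step 2: Identifying the axis.}

\begin{lemma}\label{lem:rigid}
Let $F$ and $H$ be zonal with axes $\vartheta$ and $\theta$, and let $t\in(0,1]$.
\begin{enumerate}[label=(\alph*)]
\item We have $|d_F(t)-d_H(t)|\le2\|F-H\|$.
\item If the lines $\R\vartheta$ and $\R\theta$ form an angle larger than $t/2$, then $d_H(t)\le2\|F-H\|$.
\item We have $d_F(\beta)\le6t^{-1}d_F(t)$ for all $\beta\in[0,\pi]$.
\item If $F=f(\ip\cdot\zeta)$ for some $\zeta\in\R^3$ with $\rho=\|\zeta\|_2\ge3R$, then $d_F(t)\ge2\omega_f(t)/(\pi\rho^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $O$ be the rotation by $t$ about a line orthogonal to both axes. It moves both axes by the angle $t$, so $d_F(t)=\|F-F\circ O\|$ and $d_H(t)=\|H-H\circ O\|$. Now use the triangle inequality.

(b) Let $\alpha\in(t/2,\pi/2]$ be the angle between the lines. Rotations about $\vartheta$ move $\theta$ by every angle in $[0,2\alpha]$. Choose such a rotation $O$ that moves $\theta$ by $t$. Since $F\circ O=F$,
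\[
d_H(t)=\|H-H\circ O\|\le\|H-F\|+\|F\circ O-H\circ O\|=2\|F-H\|.
\]

(c) Two steps of angle $t$ can join any two points at angle at most $2t$. So any two points of $\Sp^2$ are joined by at most $2\lceil\pi/(2t)\rceil\le6/t$ such steps.

(d) Take the axes $(\cos\frac t2,\pm\sin\frac t2,0)$. Then $d_F(t)=\E|f(\xi+h)-f(\xi-h)|$, where $\xi=\rho u^{(1)}\cos\frac t2$, $h=\rho u^{(2)}\sin\frac t2$, and $u^{(1)},u^{(2)}$ are the first two coordinates of a uniform point of $\Sp^2$. These coordinates have a joint density of at least $1/(2\pi)$ on the unit disc. Hence $(\xi,h)$ has a density of at least $1/(\pi\rho^2t)$ on an ellipse. Since $\rho\ge3R\ge3$, the ellipse contains $[-R,R]\times[-t,t]$. The integral of $|f(\xi+h)-f(\xi-h)|$ over this rectangle is $2t\,\omega_f(t)$.
\end{proof}

\begin{lemma}\label{lem:edge}
Fix an edge and $\kappa>0$. Suppose that each of its $Q$ blocks is admissible and has a zonal function $F$ with
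\[
\frac1M\sum_{i=1}^M|y_i-F(u_i)|+\delta_M\TV(F)\le\kappa .
\]
Suppose also that $d_F(t)\ge50\kappa$ in at least one of them. Then, in the block selected in Stage~1, the line $\R\hat\theta$ forms an angle of at most $t/2$ with the axis of that block's function $F$.
\end{lemma}

\begin{proof}
Consider any block of the edge and put $H=\hat h(\ip\cdot{\hat\theta})$. Some step function agrees with the profile of $F$ at the sample points and has no larger variation. By minimality, $\|y-H\|_M+\delta_M\TV(H)\le\kappa$. Admissibility gives
\[
\|F-H\|\le2\|F-y\|_M+2\|y-H\|_M+\delta_M(\TV(F)+\TV(H))\le4\kappa .
\]
Applied to the two functions in the score, it also gives $S\le2d_H(t)+2\kappa$ and $d_H(t)\le2S+2\kappa$.

If the angle exceeds $t/2$, then $d_H(t)\le8\kappa$ by Lemma~\ref{lem:rigid}(b), and so $S\le18\kappa$. If $d_F(t)\ge50\kappa$, then $d_H(t)\ge42\kappa$ by Lemma~\ref{lem:rigid}(a), and so $S\ge20\kappa$. Thus a block of largest score cannot be of the first kind.
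\end{proof}

\paragraph{Step 3: Most edges are estimated correctly.}

\begin{lemma}\label{lem:lln}
Let $G_1,\dots,G_n\in\R^{q\times p}$ be independent standard Gaussian matrices, let $\varphi\colon\R^q\to[0,1]$ be $L$-Lipschitz, and let $H\subset\Sp^{p-1}$. With probability at least $1-\exp(-2n\gamma^2)$,
\[
\sup_{h\in H}\frac1n\sum_{i=1}^n\varphi(G_ih)\le\E\varphi(g)+3L\sqrt{q/n}\;w(H)+\gamma .
\]
\end{lemma}

\begin{proof}
Gaussian symmetrization bounds the expected excess over $\E\varphi(g)$ by $\frac{\sqrt{2\pi}}n\E\sup_h\sum_ig_i\varphi(G_ih)$. Apply the Sudakov--Fernique inequality conditionally on the $G_i$. It bounds the last expectation by $L\,\E\sup_h\sum_i\ip{g_i'}{G_ih}\le L\sqrt{nq}\,w(H)$, where the $g'_i\in\R^q$ are independent and standard Gaussian. The bounded difference inequality finishes the proof.
\end{proof}

We claim that under \eqref{eq:N}, the following statements hold with probability at least $1-\exp(-cN)$.
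\begin{enumerate}[label=(\roman*)]
\item For every $x\in\X$, all but $2\eps N$ vertices satisfy $\eps/2\le|\ip{b_j}x|\le R_1$.
\item For every $x\in\X$, all but $2\eps|E|$ edges satisfy $3R\le\max|\ip{b'}x|\le R_1$, where the maximum runs over the blocks of the edge.
\item On all but $2\eps|E|$ edges, every block is admissible.
\item Every $v\in\D$ satisfies $\|Bv\|_2\le2\sqrt N\max\{\|v\|_2,t\}$. If $\|v\|_2\ge t$, then at most $N/5$ entries of $Bv$ have modulus at most $\|v\|_2/10$.
\end{enumerate}
For (i), apply Lemma~\ref{lem:lln} to a piecewise linear function of $|\xi|$ that is $0$ on $[\eps,R_1-1]$ and $1$ outside $[\eps/2,R_1]$. For (ii), use $q=Q$ and a piecewise linear function of the $\ell^\infty$-norm that is $0$ on $[3R+1,R_1-1]$ and $1$ outside $[3R,R_1]$. By the choice of $Q$ and $R_1$, both functions have mean at most $\eps$. Statement (iii) follows from Lemma~\ref{lem:vc}, the bound $Q/M\le\eps$, and Hoeffding's inequality.

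For (iv), note that $\D$ is star-shaped, so $v/\max\{\|v\|_2,t\}$ lies in $H=t^{-1}\D\cap\B^p$. The Chevet--Gordon inequality gives $\E\sup_{h\in H}\|Bh\|_2\le\sqrt N+w(H)$, and Gaussian concentration yields the first part. For the second part, apply Lemma~\ref{lem:lln} on $H\cap\Sp^{p-1}$ to a piecewise linear function of $|\xi|$ that is $1$ on $[0,0.1]$ and $0$ beyond $0.2$. Its mean is at most $0.16$.

From now on, assume (i)--(iv), and fix $x$, $f$, and $y$ as in the theorem. Put $z=Bx$ and $\eta=\frac1m\|y-f(Ax)\|_1$. In a block on the edge $(j,k)$, the noiseless observations are the values $F(u_i)$ of the zonal function
\[
F=f(\ip\cdot\zeta),\qquad\zeta=(z_j,z_k,\ip{b'}x).
\]
Call an edge \emph{good} if both endpoints satisfy the bounds in (i), the edge satisfies the conditions in (ii) and (iii), and each of its blocks has $\|y-F\|_M\le Q\eta/\eps$. The exceptional vertices meet at most $4\eps|E|$ edges. By Markov's inequality, the last requirement fails in at most $\eps|E|$ blocks. So all but $9\eps|E|$ edges are good.

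On a good edge, all blocks have $\|\zeta\|_2\le\bar R$, and at least one has $\|\zeta\|_2\ge3R$. Put $\kappa=\omega_f(t)/(100\bar R^2)$. Condition \eqref{eq:M} gives $Q\eta/\eps+\delta_MV(f)\le\kappa$, and Lemma~\ref{lem:rigid}(d) gives $d_F(t)\ge50\kappa$ in one block. By Lemma~\ref{lem:edge}, the selected $\hat\theta$ is within distance $t/2$ of $\pm\zeta/\|\zeta\|_2$. The first two coordinates of this vector have modulus at least $\eps/(2\bar R)$. For $t\le\eps/(2\bar R)$, we conclude that
\begin{equation}\label{eq:ratio}
e^{-\tau}\le r_{jk}\,z_k/z_j\le e^{\tau}\quad\text{on every good edge},\qquad\tau=4\bar Rt/\eps .
\end{equation}

\paragraph{Step 4: Synchronization.}
The sign part of the next lemma is a form of the Cheeger inequality for connection Laplacians \cite{BSS13}.

\begin{lemma}\label{lem:sync}
Let $0<\beta\le1/16$ and let $z\in\R^N$ have no zero entry. If the bounds in \eqref{eq:ratio} hold on all but $\beta|E|$ edges, then there is $\lambda\ne0$ such that $1\le\hat z_j/(\lambda z_j)\le e^{2\tau/\beta}$ for all but $160\beta N$ indices $j$.
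\end{lemma}

\begin{proof}
Let $W$ be the adjacency matrix, let $v_0$ be the constant positive unit vector, and let $P$ project onto $v_0^\perp$. The spectral assumption says that
\begin{equation}\label{eq:gap}
v^\T Wv\le16\|v\|_2^2-8\|Pv\|_2^2\qquad\text{for all }v\in\R^N.
\end{equation}
For unit vectors $v$, we also have $\min_\pm\|v\pm v_0\|_2^2\le2\|Pv\|_2^2$.

\emph{Signs.} After conjugation with the diagonal matrix of the signs of $z$, the matrix of Stage~2 equals $W-2W'$, where $W'$ is the adjacency matrix of at most $\beta|E|=8\beta N$ edges. Let $v$ be the correspondingly transformed leading unit eigenvector. Testing with $v_0$ gives
\[
|v|^\T W|v|\ge v^\T(W-2W')v\ge16(1-2\beta).
\]
By \eqref{eq:gap}, $\||v|-v_0\|_2^2\le8\beta$. The degrees $d'_j$ of $W'$ are at most $16$ and sum to at most $16\beta N$. Hence
\[
|v^\T W'v|\le\sum_jd_j'v_j^2\le2\cdot16\beta+2\cdot16\cdot8\beta=16\cdot18\beta .
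\]
It follows that $v^\T Wv\ge16(1-38\beta)$, and \eqref{eq:gap} gives $\min_\pm\|v\pm v_0\|_2^2\le152\beta$. Each wrong sign contributes at least $1/N$ to this quantity. So $\hat\sigma$ agrees with one of $\pm\sign(z)$ on all but $152\beta N$ indices.

\emph{Magnitudes.} Put $\psi_j=\hat\phi_j-\log|z_j|$ and $n=\lceil4\beta N\rceil$. Let $\psi_-\le\psi_+$ be the $n$-th smallest and the $n$-th largest entry of $\psi$. Let $\Delta=\psi_+-\psi_-$, and let $T_j$ be $\psi_j$ truncated to $[\psi_-,\psi_+]$.

For a level in $(\psi_-,\psi_+)$, the set $U$ of vertices where $\psi$ exceeds it has $n\le|U|\le N-n$. By \eqref{eq:gap}, at least $8|U|(N-|U|)/N\ge3\beta|E|$ edges leave $U$. Integrating over the level gives
\[
\Sigma:=\sum_{(j,k)\in E}|T_j-T_k|\ge3\beta|E|\Delta .
\]
Now move the minimizer $\hat\phi$ in the direction $-T$. Suppose that an edge satisfies \eqref{eq:ratio} and $|\psi_j-\psi_k|>\tau$. Its residual then has the sign of $\psi_j-\psi_k$, so its term in the objective has the one-sided derivative $-|T_j-T_k|$. On every other edge, the derivative is at most $|T_j-T_k|$. This is at most $\tau$ if the edge satisfies \eqref{eq:ratio}, and at most $\Delta$ in any case. Minimality therefore yields
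\[
\Sigma\le2\tau|E|+2\beta|E|\Delta .
\]
Hence $\Delta\le2\tau/\beta$. At most $2(n-1)\le8\beta N$ entries of $\psi$ lie outside $[\psi_-,\psi_+]$, and the lemma follows.
\end{proof}

Apply the lemma with $\beta=9\eps$, after replacing any zero entries of $z$ by $1$; this does not affect good edges. Discard also the exceptional vertices in (i). For small $t$, we obtain a set $J$ with $|J|\ge(1-10^{-4})N$ on which
\[
\eps/2\le|z_j|\le R_1\qquad\text{and}\qquad1\le\hat z_j/(\lambda z_j)\le1+Ct\le2 .
\]
Since the median of the $|\hat z_j|$ is $1$, this forces $1/(2R_1)\le|\lambda|\le2/\eps$. Conclusion (a) follows.

\paragraph{Step 5: Linear recovery.}
Stage~3 is symmetric under a change of sign of $\hat z$, so we may assume that $\lambda>0$. For large $C_1$, the grid contains a value $\varrho^*=\lambda^*\|x\|_K$ with $(1-t)\lambda\le\lambda^*\le\lambda$. Then
\[
|\hat z_j-\lambda^*z_j|\le C_2t\qquad\text{for }j\in J,
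\]
where $C_2$ depends only on $R$ and not on $C_1$. For every grid value $\varrho\le\varrho^*$, the vector $v_\varrho=x_\varrho/\lambda^*-x$ lies in $\D$.

We first show that $\varrho^*$ passes the test of Stage~3. Let $v=v_{\varrho^*}$ and suppose that $\|v\|_2\ge t$. By (iv) and the Cauchy--Schwarz inequality,
\[
\sum_{j\in J}|(Bv)_j|\ge0.07N\|v\|_2,\qquad\sum_{j\notin J}|(Bv)_j|\le0.02N\|v\|_2 .
\]
As $\lambda^*x$ is feasible, the triangle inequality gives
\[
0\ge\|\hat z-Bx_{\varrho^*}\|_1-\|\hat z-\lambda^*z\|_1\ge0.05\lambda^*N\|v\|_2-2C_2tN .
\]
So in any case $\max\{\|v\|_2,t\}\le C_3t$, with $C_3$ independent of $C_1$. By (iv), at most $N/4$ entries of $Bv$ exceed $4C_3t$ in modulus. The test is therefore passed as soon as $C_1\ge C_2+8C_3/\eps$.

Consequently, the selected value satisfies $\varrho\le\varrho^*$. Let $v=v_\varrho$. On at least $(\frac12-10^{-4})N$ indices, we have $\lambda^*|(Bv)_j|\le(C_1+C_2)t$. By the second part of (iv), either $\|v\|_2<t$ or $\|v\|_2\le10(C_1+C_2)t/\lambda^*$. Thus $\|v\|_2\le Ct<1$, and
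\[
\|\hat x-x\|_2=\Big\|\frac{x+v}{\|x+v\|_2}-x\Big\|_2\le2\|v\|_2\le2Ct .
\]
This proves conclusion (b). \qed

\section{Remaining Proofs}\label{sec:rest}

\paragraph{Proof of Fact~\ref{fact}.}
For $h\le1$, the inner integral in the definition of $\omega_f$ is at most $2hV(f)$, which gives the upper bound. If $f$ is not constant almost everywhere on $[-R,R]$, there is a smooth $\varphi$, supported in $(-R,R)$, with $|\varphi|\le1$ and $\int f\varphi'\neq0$. The inner integral is at least
\[
\Big|\int f(\xi)\big(\varphi(\xi-h)-\varphi(\xi+h)\big)\,d\xi\Big|=2h\Big|\int f\varphi'\Big|+o(h)\qquad(h\to0).
\]
So it is at least $ch$ on some interval $(0,h_0]$ with $h_0\le1$. Hence $\omega_f(t)\ge ch_0^2t/2$ for $t\le1$. \qed

\paragraph{Proof of Theorem~\ref{thm:intro}.}
Choose $R\ge1$ so that $f$ is not constant almost everywhere on $[-R,R]$. Use the $\ell^1$-norm with $\ell_-=1$ and $\ell_+=\sqrt s$. Every $v\in\D$ satisfies $\|v\|_1\le2\sqrt s\|v\|_2$, so \eqref{eq:N} holds for $N\asymp s\log(ep/s)$. Apply Theorem~\ref{thm:main} with a small multiple of $t$ in place of $t$. By Fact~\ref{fact}, condition \eqref{eq:M} holds for $M\asymp t^{-1}\log(1/t)$ and the stated noise level, with constants depending on $f$. \qed

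\paragraph{Proof of Theorem~\ref{thm:random}.}
Only the derivation of \eqref{eq:ratio} has to be adapted. For $\zeta\in\R^3$ with $\|\zeta\|_2\le\bar R$ and a uniform point $u\in\Sp^2$, define
\[
G_\zeta(v)=\E\big[\bar f(\ip u\zeta)\exp(\ip uv)\big],\qquad v\in\Sp^2 .
\]
This function is zonal with axis $\zeta/\|\zeta\|_2$. It is Lipschitz along meridians, and $\TV(G_\zeta)\le\pi e\sup_{[-\bar R,\bar R]}|\bar f|$.

The kernel $\exp(\ip uv)$ acts on spherical harmonics of degree $l$ by the factor $\frac12\int_{-1}^1e^\xi P_l(\xi)\,d\xi$, where $P_l$ is the Legendre polynomial. This factor is positive by Rodrigues' formula. Hence $G_\zeta$ is not constant when $3R\le\|\zeta\|_2\le\bar R$. On this compact set, $G_\zeta$ depends continuously on $\zeta$, because $\bar f$ is bounded and has countably many discontinuities. So the $L^1$-distance from $G_\zeta$ to its mean is at least some $c_\rf>0$. Averaging over rotations shows that this distance is at most $\sup_\beta d_{G_\zeta}(\beta)$. By Lemma~\ref{lem:rigid}(c),
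\begin{equation}\label{eq:dG}
d_{G_\zeta}(t)\ge c_\rf t/6\qquad\text{if }3R\le\|\zeta\|_2\le\bar R.
\end{equation}

For each block, put
\[
\Xi=\sup_{\|\zeta\|_2\le\bar R,\ v\in\Sp^2}\Big|\frac1M\sum_{i=1}^M\rf_i(\ip{u_i}\zeta)\exp(\ip{u_i}v)-G_\zeta(v)\Big| .
\]
Let $Y_i=|\rf_i(-\bar R)|+V(\rf_i)$. On $[-\bar R,\bar R]$, the function $\rf_i$ is an average of functions $\pm Y_i\mathbf 1\{\xi\ge\tau_i\}$ over a random sign and a random threshold $\tau_i$. On $[-1,1]$, the exponential is an average of functions $e\mathbf 1\{\xi\ge\tau_i'\}$. By Jensen's inequality, $\E\Xi$ is at most the expected supremum of the centered empirical process of the functions
\[
\pm eY\mathbf 1\{\ip u\zeta\ge\tau,\ \ip uv\ge\tau'\},
\]
indexed by $(\zeta,v)$. The sets involved form a VC class of bounded dimension. The maximal inequality \cite[Thm.~2.14.1]{VW96} bounds the expected supremum for such a class by a constant times the $L^2$-norm of the envelope over $\sqrt M$. Thus $\E\Xi\le C\sqrt{\E Y^2/M}$.

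Put $\kappa=c_\rf t/300$, and call a block admissible only if, in addition, $\Xi\le\kappa/3$. If $M\ge C_\rf t^{-2}$ with $C_\rf$ large, a block fails to be admissible with probability at most $\eps/Q$. Different blocks are independent in this respect, so (iii) remains valid.

Define good edges as in Step~3, with the noise $\nu_i=y_i-\rf_i(\ip{a_i}x)$ and $\eta=\frac1m\|\nu\|_1$. In every block of a good edge, \eqref{eq:smooth} gives
\[
\|\tilde y-G_\zeta\|_M+\delta_M\TV(G_\zeta)\le\kappa/3+eQ\eta/\eps+\delta_M\TV(G_\zeta)\le\kappa
\]
for large $C_\rf$. By \eqref{eq:dG}, Lemma~\ref{lem:edge} applies to $\tilde y$ and the functions $G_\zeta$. This proves \eqref{eq:ratio}, and Steps~4 and~5 are unchanged. \qed

\paragraph{Proof of Theorem~\ref{thm:lower}.}
Hiding a spike in a ball is a classical device in oracle complexity \cite{BGKKLS01}. What has to be shown is that $|Ax|$ does not help to find the spike. Put $\varrho=\sqrt{d/p}\le\frac12$.

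\emph{Widths.} We have $\|x\|_K=1$ and $\D=(K-x)\cup(K+x)$. Every $v\in K-x$ can be written as $-\alpha x+\beta h$ with $0\le\beta\le\alpha$ and $\|h\|_2\le\varrho$. So its component orthogonal to $x$ has norm at most $2\varrho\|v\|_2$, and the same holds on $K+x$. This gives $w_t(\D)\le1+2\sqrt d$, while $w(\X)\le1$.

\emph{Reduction.} If $|\ip vx|\le\varrho\|v\|_2$, then the projections of $v$ onto $K$ and onto $\varrho\B^p$ coincide. Run the algorithm with the projection onto $\varrho\B^p$ instead, and condition on its internal randomness. Its normalized queries and its output are then $n+1$ unit vectors that depend only on $|Ax|$. If all of them satisfy $|\ip vx|\le\varrho$, the true run is identical and its output satisfies the same bound. It therefore suffices to bound the probability that one of them violates this inequality.

Put $\Gamma=AA^\T$ and $\zeta=\sqrt p\,Ax$, and let $x^\perp$ be the component of $x$ in $\ker A$. For a unit vector $v$,
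\[
\ip vx=p^{-1/2}\ip{q}{\zeta}+\ip v{x^\perp},\qquad q=\Gamma^{-1}Av,\quad\|q\|_2^2\le2 .
\]
Given $\zeta$, the vector $x^\perp$ is uniform on a sphere of radius at most $1$ in a space of dimension at least $p/2$. So $|\ip v{x^\perp}|>\varrho/2$ has probability at most $2e^{-d/16}$.

It remains to treat the event that $|\ip q\zeta|>\sqrt d/2$ for one of the $n+1$ vectors. This event depends only on $\zeta$. The law of $\zeta$ is that of $Ag$ conditioned on $\|g\|_2^2=p$. Its density relative to $\mathsf N(0,\Gamma)$ is therefore a value of the $\chi^2_{p-m}$ density, divided by the $\chi_p^2$ density at $p$. For $m\le p/2$ and $p\ge4$, this ratio is bounded by a universal constant. At the cost of that factor, we may assume that $\zeta\sim\mathsf N(0,\Gamma)$.

\emph{The signs stay random.} With probability at least $1-2/p$, we have $\max_i\zeta_i^2\le4\log p$. Condition on such a value of $|\zeta|$, and let $D=\operatorname{diag}(|\zeta|)$. The sign vector $\sigma$ of $\zeta$ has a law proportional to $\exp(\frac12\sigma^\T J\sigma)$, where
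\[
J=D\big(\|\Gamma^{-1}\|_{2\to2}I-\Gamma^{-1}\big)D .
\]
If $c$ is small, then $0\preceq J\preceq\frac12I$. Following Bauerschmidt and Bodineau \cite{BB19}, we write this law as a mixture. Draw $h\in\R^m$ with density proportional to
\[
\exp(-\|h\|_2^2/2)\prod_i\cosh\big((J^{1/2}h)_i\big),
\]
and then draw independent signs with means $\tanh((J^{1/2}h)_i)$.

The density of $h$ is even, and the Hessian of its negative logarithm is at least $I-J\succeq\frac12I$. By the Bakry--\'Emery criterion and Herbst's argument \cite[Ch.~5]{Led01}, every centered $L$-Lipschitz function $\Phi$ of $h$ satisfies $\E e^{\Phi}\le e^{L^2}$. For $\theta\in\R^m$, the function $\ip\theta{\tanh(J^{1/2}h)}$ is odd and has $L^2\le\|\theta\|_2^2/2$. Together with Hoeffding's lemma for the signs given $h$, this yields
\[
\E\exp\ip\theta\sigma\le\exp(\|\theta\|_2^2)\qquad\text{for all }\theta\in\R^m .
\]
Now $\ip q\zeta=\ip{Dq}\sigma$, where $Dq$ is determined by $|\zeta|$ and $\|Dq\|_2^2\le8\log p$. Chernoff's bound gives
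\[
\Prob\big(|\ip q\zeta|>\sqrt d/2\ \big|\ |\zeta|\big)\le2\exp\big(-d/(128\log p)\big).
\]
A union bound over the $n+1$ vectors completes the proof. \qed

\end{document}
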